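# Dark Radiation from an Axion-Dark Photon-Photon Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** If an axion or a dark photon is the dark matter, the interaction $\phi F\tilde F_D$ converts thermal photons into the other light boson. Existing bounds on this process use distortions of the CMB spectrum, which record only conversions at $T\lesssim 0.5$ keV. We show that the bulk of the photon spectrum passes through resonance earlier, at $T\approx 2$–$30$ keV, and produces dark radiation. We bound the yield from below in closed form. For axion dark matter of mass $10^{-10}\ \text{eV}\lesssim m\lesssim5\times10^{-7}$ eV and a light dark photon, the measured $N_{\rm eff}$ then requires $1/f_a\lesssim 4\times10^{-12}\ \text{GeV}^{-1}(m/\text{neV})^{2/5}$. This is up to two orders of magnitude stronger than both the COBE-FIRAS and red giant limits. We also improve on the red giant limit for every $10^{-16}\ \text{eV}\le m\le10^{-5}$ eV and every partner mass up to $0.1$ eV. For dark photon dark matter our limits are weaker by $\sqrt3$.

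## 1 Introduction

Dark matter is known only through its gravity, and a light bosonic field is among the simplest things it could be. Axions and dark photons are the standard examples. When both exist and both are odd under a dark charge conjugation, kinetic mixing and the axion-photon coupling are forbidden. The leading interaction with light is then [1–3]

$$
\mathcal L\supset\frac{\phi}{2f_a}F^D_{\mu\nu}\tilde F^{\mu\nu},\qquad \tilde F^{\mu\nu}=\tfrac12\epsilon^{\mu\nu\alpha\beta}F_{\alpha\beta}. \tag{1.1}
$$

We take one of the two fields to be the dark matter, with mass $m$. We call the other $X$, with mass $m_X$.

Red giant cooling gives $1/f_a<7.1\times10^{-10}\ \text{GeV}^{-1}$ [4]. A dark matter background allows stronger tests, because it lets photons convert into $X$. Arias et al. [2] studied resonant conversion after recombination. Hook, Marques-Tavares and Ristow [3] treated the whole period $z\lesssim2\times10^6$ and compared the resulting spectral distortions with COBE-FIRAS [5]. Their limit is stronger than the stellar one for roughly $m<10^{-8}$ eV and $m_X<10^{-2}$ eV, and it remains the reference CMB constraint [6]. Ref. [7] also uses the CMB spectrum, in a model with additional couplings. The $N_{\rm eff}$ limits of Ref. [8] concern thermal production of the two particles, rather than conversion in a dark matter background.

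Earlier conversions leave no distortion, because the plasma restores a blackbody. Ref. [3] remarks that anisotropies or nucleosynthesis might constrain them, but does not pursue this. Our goal is to compute these early conversions. We find that they give the strongest limit over five decades of dark matter mass.

A photon converts resonantly when its energy differs from that of $X$ by $m$. For light $X$ and $m\gg10^{-12}$ eV, the plasma is too dilute at $z<2\times10^6$ to supply this difference, except for very soft photons. At higher temperatures the condition is met across the thermal spectrum. The energy passed to $X$ survives as dark radiation.

Two of our ingredients are known. The use of $N_{\rm eff}$ to limit resonant photon loss is due to Jaeckel, Redondo and Ringwald [9], who considered kinetic mixing (see also [10]). Dobrynina, Kartavtsev and Raffelt [11] pointed out that light-by-light scattering dominates photon dispersion at $2\ \text{keV}\lesssim T\lesssim30$ keV. What is new here is the yield of the resonances driven by dark matter in that epoch, and the resulting bound on Eq. (1.1).

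Sec. 2 relates photon loss to $N_{\rm eff}$ and gives the photon dispersion relation. Sec. 3 gives the conversion probability, and Sec. 4 turns it into lower bounds on the dark radiation. The constraints are in Sec. 5, and Sec. 6 concludes. The appendices contain the longer derivations. All numbers follow from the closed-form expressions given.

## 2 Dark Radiation from the $T$ Era

Following Ref. [3], we call $T\gtrsim0.5$ keV the $T$ era. We make three assumptions:

- Eq. (1.1) is the only relevant interaction of $X$, and $X$ is initially unpopulated.
- The dark matter is non-relativistic and has its full comoving density by $T\approx35$ keV. This holds for misalignment production at constant mass when $m\ge10^{-16}$ eV, since $H\approx3\times10^{-19}$ eV at that time.
- $m_X\le0.1$ eV, so that $X$ is relativistic through recombination.

### 2.1 The Change in $N_{\rm eff}$

Let $x=k/T$, which is constant along a trajectory in this era. If a photon converts with probability $P(x)\ll1$, the fraction of the photon energy lost is

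$$
\epsilon=\int_0^\infty dx\,\bar\rho(x)P(x),\qquad \bar\rho(x)=\frac{15}{\pi^4}\frac{x^3}{e^x-1}. \tag{2.1}
$$

The remaining photons thermalize with energy density $(1-\epsilon)\rho_\gamma$. The neutrinos are unaffected, and $X$ carries $\epsilon\rho_\gamma$. Since $N_{\rm eff}$ is defined relative to the final photon density [9],

$$
\Delta N_{\rm eff}=\left[3.044+\frac87\left(\frac{11}{4}\right)^{4/3}\right]\frac{\epsilon}{1-\epsilon}=7.45\,\frac{\epsilon}{1-\epsilon}. \tag{2.2}
$$

The conversions occur after helium has formed. Limits that assume the same $N_{\rm eff}$ at nucleosynthesis and recombination, such as Ref. [12], therefore do not apply. We use instead

$$
N_{\rm eff}=3.02\pm0.11, \tag{2.3}
$$

obtained in Ref. [13] from Planck, ACT, SPT and DESI data, with the helium fraction set by its direct measurement and no assumption about nucleosynthesis. Treating this as a Gaussian restricted to $\Delta N_{\rm eff}\ge0$ gives, at 95% confidence,

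$$
\Delta N_{\rm eff}<0.20,\qquad \epsilon<0.026. \tag{2.4}
$$

### 2.2 Photon Dispersion

A transverse photon has energy $\omega_\gamma=k+\omega_p^2/2k-\kappa T^4k$. The last term comes from forward scattering on the photon bath [11, 14], with

$$
\kappa=\frac{44\pi^2\alpha^2}{2025\,m_e^4}=1.675\times10^{-28}\ \text{eV}^{-4}. \tag{2.5}
$$

Define $W=\omega_p^2/2T$. The electrons that neutralize the baryons and the thermal $e^+e^-$ pairs combine as

$$
W^2=(pT^2)^2+W_e^2,\qquad W_e=\frac{4\alpha}{\pi}m_eK_1(y),\qquad y=\frac{m_e}{T}. \tag{2.6}
$$

Here $p=1.17\times10^{-17}\ \text{eV}^{-1}$, for a baryon-to-photon ratio of $6.1\times10^{-10}$ and a helium fraction of $0.246$. The sum in quadrature follows from $(n_-+n_+)^2=(n_--n_+)^2+4n_-n_+$.

The energy difference between $X$ and a photon of the same momentum is

$$
D(x,T)\equiv\omega_X-\omega_\gamma=\kappa xT^5+\frac{m_X^2}{2xT}-\frac{W(T)}{x}. \tag{2.7}
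$$

A resonance occurs when $D=\pm m$, where the photon absorbs or emits one dark matter quantum.

For light $X$ and a typical photon, $D$ grows as $T^5$ above a few keV. It then falls steeply through zero near 30 keV, where pairs become abundant. We call a solution on the rising branch a *bath crossing*, and one on the falling branch a *pair crossing*.

## 3 Transition Probability

For axion dark matter, Eq. (1.1) reduces to $(\dot\phi/f_a)\boldsymbol A_D\cdot\boldsymbol B$ up to a sign, with $\dot\phi=\sqrt{2\rho_{\rm DM}}\cos(mt+\beta)$. Each photon helicity mixes with the same helicity of $X$, with matrix element $\dot\phi/2f_a$ [3].

For dark photon dark matter, the matrix element is $E_{D\perp}/2f_a$, and only one linear polarization mixes. Averaging its square over photon directions and polarizations gives a factor $\frac12\cdot\frac23$. Both cases are therefore described by

$$
M(t)=2V\cos(mt+\beta),\qquad V^2=\frac{\xi\rho_{\rm DM}}{8f_a^2}, \tag{3.1}
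$$

with $\xi=1$ for axion and $\xi=1/3$ for dark photon dark matter.

Photons in this era scatter many times per Hubble time. In Appx. A we show that each crossing nevertheless contributes

$$
P=\frac{2\pi V^2}{|\dot D|}, \tag{3.2}
$$

whatever the scattering rate. For $|\dot D|=mH$ and $\xi=1/3$, this reproduces the free-streaming result $\pi\rho_{\rm DM}/(12f_a^2mH)$ of Ref. [2].

At fixed $x$ we have $|\dot D|=HT|D'|$, where a prime denotes $\partial/\partial T$. During radiation domination, $\rho_{\rm DM}/HT$ is constant. With $\Omega_ch^2=0.120$ and $g_*=3.38$,

$$
\rho_{\rm DM}=0.750\ \text{eV}\times T^3,\qquad H=2.50\times10^{-28}\ \text{eV}^{-1}\times T^2 .
$$

The total probability is then

$$
P(x)=C\sum_{D=\pm m}\frac{1}{|D'|},\qquad C=\frac{\pi\xi\rho_{\rm DM}}{4f_a^2HT}=2.36\times10^{9}\,\xi\left(\frac{\text{GeV}}{f_a}\right)^2. \tag{3.3}
$$

Every term is positive. Keeping only some crossings, or only some photon energies, gives a lower bound on $\epsilon$.

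## 4 Computing the Dark Radiation

### 4.1 The Bath Crossing

Define

$$
T_*=\left(\frac m\kappa\right)^{1/5}=5.69\ \text{keV}\left(\frac{m}{10^{-9}\ \text{eV}}\right)^{1/5},\qquad m_c=\frac{p^{5/3}}{\kappa^{2/3}}=2.0\times10^{-10}\ \text{eV}. \tag{4.1}
$$

If only the first term of Eq. (2.7) mattered, the crossing would be at $T_0=T_*x^{-1/5}$, with $P=CT_0/5m$. We now include the other terms, assuming

$$
m_X^2\le mT_*. \tag{4.2}
$$

We first show that the crossing exists. For $x\ge1$, dropping the negative term in $D$ gives

$$
D\left(x,\tfrac23T_0\right)\le m\left[\left(\tfrac23\right)^5+\tfrac34x^{-4/5}\right]<0.89\,m. \tag{4.3}
$$

It remains to find a higher temperature $T_1$ at which $D>m$. The function $\kappa xT^5-W/x$ is a lower bound on $D$ and increases with $x$. It therefore suffices to check it at the smallest value $x_1$ that we keep.

| Mass range (eV) | $x_1$ | $T_1$ (keV) | $\kappa T_1^5$ (eV) | $W(T_1)$ (eV) | Lower bound on $D$ (eV) |
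|---|---|---|---|---|---|
| $m\le5\times10^{-7}$ | 1 | 20 | $5.36\times10^{-7}$ | $1.07\times10^{-8}$ | $5.2\times10^{-7}$ |
| $m\le10^{-6}$ | 1.3 | 22 | $8.63\times10^{-7}$ | $1.03\times10^{-7}$ | $1.04\times10^{-6}$ |
| $m\le10^{-5}$ | 5 | 28 | $2.88\times10^{-6}$ | $1.69\times10^{-5}$ | $1.10\times10^{-5}$ |

*Table 1: In each row $T_1>T_0$, and every mode with $x\ge x_1$ has a bath crossing between $\frac23T_0$ and $T_1$.*

In Appx. B.1 we show that neither $m_X$ nor the pairs can increase the slope at this crossing. The baryonic electrons do increase it, by a factor that we compute exactly. The result is

$$
P(x)\ge\frac{CT_*}{5m}\,x^{-1/5}g(u),\qquad u=\left(\frac{m_c}{m}\right)^{3/5}x^{-7/5}, \tag{4.4}
$$

where $g$ is defined through a parameter $w\ge1$ by

$$
u=w^3-w^{-2},\qquad g=\frac{5w}{3w^5+2}. \tag{4.5}
$$

The function $g(u)$ is convex, with $g(0)=1$. Let $I_s=\int_{x_1}^\infty dx\,\bar\rho\,x^{-s}$. Jensen's inequality with weight $\bar\rho\,x^{-1/5}$ gives

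$$
\epsilon\ge\frac{CT_*}{5m}\,I_{1/5}\,g(\bar u),\qquad \bar u=\left(\frac{m_c}{m}\right)^{3/5}\frac{I_{8/5}}{I_{1/5}}. \tag{4.6}
$$

For $x_1=1$, we have $I_{1/5}=0.756$ and $I_{8/5}=0.183$. For $x_1=1.3$ and $5$, we have $I_{1/5}=0.724$ and $0.169$, and $g\simeq1$ at the masses concerned.

### 4.2 The Pair Crossings

If $X$ is too heavy for Eq. (4.2), the bath crossing can disappear. The pair crossings remain, because the exponential growth of $W_e$ always overtakes the other terms.

Take $m\le5\times10^{-7}$ eV, $m_X\le0.1$ eV and $1\le x\le6$. In Appx. B.2 we show that $D$ falls through both $+m$ and $-m$ between 20 and 33 keV. At each of these crossings,

$$
|D'|\le ax+b+\frac cx,\qquad (a,b,c)=(2.20,\ 0.67,\ 0.35)\times10^{-9}. \tag{4.7}
$$

Let $N_s=\int_1^6dx\,\bar\rho\,x^{-s}$, so that $(N_1,N_2,N_3)=(0.2966,\ 0.1309,\ 0.0702)$. The Cauchy–Schwarz inequality gives

$$
\epsilon\ge 2C\int_1^6\frac{\bar\rho\,dx}{ax+b+c/x}\ge\frac{2CN_1^2}{aN_1+bN_2+cN_3}=2.3\times10^8\,C. \tag{4.8}
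$$

This yield is independent of both masses within the stated ranges.

## 5 Results

Combining Eqs. (2.4), (3.3) and (4.6) gives our main result:

$$
\boxed{\ \frac1{f_a}<\frac{3.6\times10^{-12}\ \text{GeV}^{-1}}{\sqrt{\xi\,g(\bar u)}}\left(\frac{m}{10^{-9}\ \text{eV}}\right)^{2/5}\ } \tag{5.1}
$$

It holds for $10^{-11}\ \text{eV}\le m\le5\times10^{-7}$ eV and $m_X^2\le mT_*$, with $\bar u=0.242\,(m_c/m)^{3/5}$. At $m=10^{-9}$ eV the condition on $X$ is $m_X\le2.4\times10^{-3}$ eV. For heavier dark matter we use Eq. (4.6) with the other rows of Table 1. All our limits scale as the square root of the allowed $\Delta N_{\rm eff}$.

To compare with spectral distortions, we evaluate the $\mu$ distortion of Ref. [3] analytically for light $X$ in Appx. C. We impose the updated FIRAS limit $|\mu|<4.7\times10^{-5}$ [15], which is tighter than the one available in [5]. This gives

$$
\frac1{f_a}\lesssim\frac{1.5\times10^{-10}\ \text{GeV}^{-1}}{\sqrt\xi}\left(\frac{m}{10^{-9}\ \text{eV}}\right)^{3/2}\qquad\text{(FIRAS)}. \tag{5.2}
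$$

Table 2 compares our bound with the stronger of Eq. (5.2) and the red giant limit.

| $m$ (eV) | $T_*$ (keV) | $g(\bar u)$ | This work (GeV$^{-1}$) | Previous best (GeV$^{-1}$) | Gain |
|---|---|---|---|---|---|
| $10^{-10}$ | 3.59 | 0.86 | $1.6\times10^{-12}$ | $4.6\times10^{-12}$ (FIRAS) | 3 |
| $10^{-9}$ | 5.69 | 0.96 | $3.7\times10^{-12}$ | $1.5\times10^{-10}$ (FIRAS) | 40 |
| $3\times10^{-9}$ | 7.09 | 0.98 | $5.7\times10^{-12}$ | $7.1\times10^{-10}$ (red giants) | 125 |
| $10^{-8}$ | 9.02 | 0.99 | $9.1\times10^{-12}$ | $7.1\times10^{-10}$ (red giants) | 78 |
| $10^{-7}$ | 14.3 | 1.00 | $2.3\times10^{-11}$ | $7.1\times10^{-10}$ (red giants) | 31 |
| $10^{-6}$ | 22.7 | 1.00 | $5.9\times10^{-11}$ | $7.1\times10^{-10}$ (red giants) | 12 |
| $10^{-5}$ | 35.9 | 1.00 | $3.1\times10^{-10}$ | $7.1\times10^{-10}$ (red giants) | 2.3 |

*Table 2: Upper limits on $1/f_a$ for axion dark matter and a light dark photon. For dark photon dark matter, multiply our limits and the FIRAS limits by $\sqrt3$. The red giant limit is unchanged.*

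For light $X$, the dark radiation bound is the strongest from $m\approx4\times10^{-11}$ eV up to $10^{-5}$ eV.

The size of the gain depends little on our evaluation of the FIRAS limit. Ref. [3] describes its own limit as linear in $m$ at large mass, reaching the stellar limit near $10^{-8}$ eV. Using that description in place of Eq. (5.2), the gain is about 20 at $10^{-9}$ eV and about 80 at $10^{-8}$ eV.

The pair crossings cover heavier $X$. Eq. (4.8) gives

$$
\frac1{f_a}<\frac{2.2\times10^{-10}\ \text{GeV}^{-1}}{\sqrt\xi}\qquad\text{for }10^{-16}\ \text{eV}\le m\le5\times10^{-7}\ \text{eV},\quad m_X\le0.1\ \text{eV}. \tag{5.3}
$$

For $m\ge5\times10^{-7}$ eV we have $\sqrt{mT_*}\ge0.099$ eV, and the margin in Eq. (4.3) admits every $m_X\le0.1$ eV. At fixed $x_1$ the yield in Eq. (4.6) decreases with $m$ in this range, so the last row of Table 2 covers all these masses. Hence, throughout $10^{-16}\ \text{eV}\le m\le10^{-5}$ eV and $m_X\le0.1$ eV,

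$$
\frac1{f_a}<\begin{cases}3.1\times10^{-10}\ \text{GeV}^{-1}&\text{axion dark matter},\\[2pt] 5.3\times10^{-10}\ \text{GeV}^{-1}&\text{dark photon dark matter}.\end{cases} \tag{5.4}
$$

Both values are below the red giant limit.

Spectral distortions remain the better probe in two regions. One is light $X$ with $m\lesssim4\times10^{-11}$ eV. The other is part of the band in which $m_X^2/2m$ equals a thermal photon energy at $z<2\times10^6$. In both, many photons convert resonantly late enough for FIRAS to see the deficit, and we do not improve on Ref. [3].

## 6 Conclusion

We have computed the conversion of thermal photons into axions or dark photons in a dark matter background, before spectral distortions can form. Refraction by the photon bath, and then by $e^+e^-$ pairs, sweeps the photon energy through resonance. The yield does not depend on the scattering rate, and it can be bounded from below using only the slope of the dispersion relation.

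The measured $N_{\rm eff}$ allows several hundred times more energy loss than FIRAS does. For $m\gtrsim4\times10^{-11}$ eV this is outweighed by having most of the spectrum on resonance. The resulting limit on $1/f_a$ is up to two orders of magnitude stronger than previous ones. For light $X$, it extends the range in which cosmology beats stellar cooling from $m\sim10^{-8}$ eV to $10^{-5}$ eV.

A signal would appear as an excess in $N_{\rm eff}$ at recombination together with a standard helium abundance. Better measurements of the CMB damping tail will test this directly.

## A Computation of the Conversion Probability

### A.1 A Damped Resonance

Let $a_\gamma$ and $a_X$ annihilate a photon and an $X$ of the same comoving momentum. They obey $i\dot a_X=\omega_Xa_X+M(t)a_\gamma$. Pair creation of a photon and an $X$ cannot conserve energy for $k\gg m$, so we omit it.

The photon is a weakly damped mode of the plasma, with relaxation rate $\Gamma$ and occupation number $n_\gamma$:

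$$
\langle a_\gamma^\dagger(t')a_\gamma(t)\rangle=n_\gamma\exp\left[-i\int_{t'}^t\omega_\gamma\,d\tilde t-\frac12\left|\int_{t'}^t\Gamma\,d\tilde t\right|\right]. \tag{A.1}
$$

We solve for $a_X$ to first order in $M$ and define $P=\langle a_X^\dagger a_X\rangle/n_\gamma$.

The product $M(t)M(t')$ contains terms that depend on $m(t+t')+2\beta$. They vanish on averaging over $\beta$. Even at fixed $\beta$ they cancel in the integral over $x$, because $m\gg H$ and the crossing time depends on $x$. The remaining terms give

$$
P=\sum_\pm\int dt\,dt'\,V(t)V(t')\exp\left[i\int_{t'}^t(D\mp m)\,d\tilde t-\frac12\left|\int_{t'}^t\Gamma\,d\tilde t\right|\right]. \tag{A.2}
$$

Near a crossing at $t_r$, write $D\mp m=\dot D\,(t-t_r)$. With $\tau=t-t'$ and $\sigma=(t+t')/2-t_r$,

$$
P=V^2\int d\tau\,e^{-\Gamma|\tau|/2}\int d\sigma\,e^{i\dot D\sigma\tau}=V^2\int d\tau\,e^{-\Gamma|\tau|/2}\,\frac{2\pi\delta(\tau)}{|\dot D|}=\frac{2\pi V^2}{|\dot D|}. \tag{A.3}
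$$

This is Eq. (3.2). The same independence of $\Gamma$ is familiar from resonant dark photon production [16].

For slowly varying $\Omega=D\mp m$, each term of Eq. (A.2) gives the rate $V^2\Gamma/(\Omega^2+\Gamma^2/4)$. Ref. [3] uses $V^2\ln(1+\lambda^2\Omega^2)/(\lambda\Omega^2)$, where $\lambda$ is the mean free path. The two rates have different tails, but both integrate over $\Omega$ to $2\pi V^2$. Our bounds use only this area, so they follow from either rate.

### A.2 Validity of the Approximations

**Narrow resonances.** A crossing lasts a time $\Delta t\sim\max(|\dot D|^{-1/2},\ \Gamma/|\dot D|)$. The first entry gives $H\Delta t=(H/T|D'|)^{1/2}<10^{-3}$. For the second, the Thomson rate can be written as

$$
\Gamma=\frac{4\alpha}{3}\frac{k}{m_e}\frac Wx. \tag{A.4}
$$

We have $W/x\lesssim T|D'|$ at bath crossings and $W/x\lesssim T|D'|/10$ at pair crossings. In both cases $\Delta t$ is at most about one percent of the time over which $\dot D$ changes.

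**Linear order.** Corrections from inverse conversion and from the cooling of the bath are of relative order $P$ and $\epsilon$. At the limit (2.4) they shift the coupling by a few percent. Larger couplings drive $X$ toward equilibrium with the photons, where $\Delta N_{\rm eff}$ is several. They are therefore excluded as well.

**The dark matter background.** Each conversion adds or removes one quantum. The fractional change in the dark matter density is below $m/(3\ \text{eV})$, the ratio of the photon and dark matter number densities. The yield is linear in $\rho_{\rm DM}$, so only the mean density enters. A dark matter velocity $v$ shifts the resonance by the negligible amount $mv$.

**Dispersion.** Eq. (2.5) requires $kT/m_e^2=x/y^2\ll1$. This ratio is below about $0.05$ for the modes that contribute.

**Thermalization.** For the masses in Table 2, crossings with $x\le10$ lie above $1.5$ keV, where distortions are erased. If any significant part of a deficit as large as Eq. (2.4) survived as a distortion, FIRAS would exclude it.

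## B Crossing Computations

We write $s=m_X^2/2xT$ and

$$
\nu\equiv\frac{d\ln W_e}{d\ln T}=1+y\frac{K_0(y)}{K_1(y)}.
$$

For the temperatures considered, $y>15$ and hence $7<\nu<y+1$.

### B.1 The Bath Crossing

Split $D=G+s-\delta W/x$, where

$$
G=\kappa xT^5-\frac{pT^2}{x},\qquad \delta W=W-pT^2\ge0 .
$$

Differentiating Eq. (2.6) gives

$$
T\,\delta W'=\delta W\left[\nu+(\nu-2)\frac{pT^2}{W}\right]\ge7\,\delta W. \tag{B.1}
$$

Let $T_a$ solve $G(T_a)=m$, and let $T_r$ be the crossing found in Sec. 4.1, chosen so that $D'(T_r)\ge0$. We show that

$$
D'(T_r)\le G'(T_a). \tag{B.2}
$$

Since $s'\le0$, we have $D'\le G'-\delta W'/x$. There are two cases.

If $T_r\le T_a$, note that $G'$ is convex, with $G'(0)=0$ and $G'(T_a)>0$. Hence $D'(T_r)\le G'(T_r)\le G'(T_a)$.

If $T_r>T_a$, then $G>0$ between the two temperatures. The identity $7G'-(TG')'=10\,G/T$ gives $(TG')'\le7G'$ there. We integrate this and use $G(T_r)-m=\delta W/x-s$:

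$$
T_rG'(T_r)-T_aG'(T_a)\le7\,[G(T_r)-m]\le\frac{7\,\delta W}{x}\le\frac{T_r\,\delta W'}{x}. \tag{B.3}
$$

Thus $T_rD'(T_r)\le T_aG'(T_a)$, which implies Eq. (B.2).

Now set $T_a=wT_0$. Since $\kappa xT_0^5=m$ and $pT_0^2/x=mu$, the condition $G(T_a)=m$ becomes $w^5-uw^2=1$. It follows that

$$
G'(T_a)=\frac{m}{T_0}\left(5w^4-2uw\right)=\frac{m}{T_0}\,\frac{3w^5+2}{w}. \tag{B.4}
$$

Together with Eqs. (3.3) and (B.2), this gives Eqs. (4.4) and (4.5).

Finally we check convexity. From Eq. (4.5),

$$
\frac{dg}{du}=-\frac{10w^3(6w^5-1)}{(3w^5+2)^3},\qquad \frac{d\ln|dg/du|}{d\ln w}=3+\frac{30w^5}{6w^5-1}-\frac{45w^5}{3w^5+2}. \tag{B.5}
$$

The last expression vanishes at $w=1$ and decreases with $w$. So $dg/du$ is negative and increasing, and $g$ is convex for $u\ge0$.

### B.2 The Pair Crossings

At $T=20$ keV, where $y<25.6$, Table 1 gives $D>m$ for all $x\ge1$.

At $y=15.7$, we have $W=2.33\times10^{-4}$ eV and $\kappa T^5=6.12\times10^{-6}$ eV. For $x\le6$ and $m_X\le0.1$ eV,

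$$
xD\le36\,\kappa T^5+\frac{m_X^2}{2T}-W<-1.2\times10^{-5}\ \text{eV}<-xm. \tag{B.6}
$$

Hence $D$ falls through both $+m$ and $-m$ in the range $15.7<y<25.6$.

At either crossing, $W/x\le\kappa xT^5+s+m$. Eq. (2.6) also gives $TW'\le(y+1)W$. Therefore

$$
-D'=\frac{W'}{x}-5\kappa xT^4+\frac sT\le\kappa m_e^4\,\frac{y-4}{y^4}\,x+\frac{y(y+1)\,m}{m_e}+\frac{y^2(y+2)\,m_X^2}{2m_e^2\,x}. \tag{B.7}
$$

Here $\kappa m_e^4=1.142\times10^{-5}$. The first term is largest at $y=15.7$, and the other two at $y=25.6$. Inserting the largest allowed masses gives Eq. (4.7).

### B.3 Thermal Integrals

The moments $I_s$ and $N_s$ follow from three formulas:

$$
\int_0^\infty\frac{x^q\,dx}{e^x-1}=\Gamma(q+1)\,\zeta(q+1),\qquad \int_z^\infty\frac{x^q\,dx}{e^x-1}=\sum_{n\ge1}\frac{\Gamma(q+1,nz)}{n^{q+1}},
$$

$$
\int_0^z\frac{x^q\,dx}{e^x-1}=\frac{z^q}{q}-\frac{z^{q+1}}{2(q+1)}+\frac{z^{q+2}}{12(q+2)}-\frac{z^{q+4}}{720(q+4)}+\dots
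$$

For example, at $x_1=1$ they give $I_{1/5}=0.7933-0.0374$ and $I_{8/5}=0.2646-0.0816$. The integral $N_3$ is elementary.

## C The $\mu$ Distortion at Large Dark Matter Mass

Ref. [3], following Ref. [17], computes

$$
|\mu|=1.4\left|\int dt\,J\int dx\left(1-\frac{x_0}{x}\right)\bar\rho(x)\,\Gamma_{\gamma\to X}\right|. \tag{C.1}
$$

Here $x_0=3.60$, and the visibility function is $J\simeq e^{-(T/T_\mu)^{5/2}}$ with $T_\mu=465$ eV.

Take $X$ light and $m\gg pT_\mu^2=2.5\times10^{-12}$ eV. The only resonance with appreciable weight is then $D=-m$, at $x=pT^2/m\ll1$. Using $\bar\rho\simeq15x^2/\pi^4$ and $\Gamma_{\gamma\to X}\,dt=C\,\delta(pT^2/x-m)\,|dT|$,

$$
|\mu|\simeq1.4\,x_0\,\frac{15}{\pi^4}\,\frac{Cp^2}{m^3}\int dT\,T^4J=0.31\,\frac{Cp^2T_\mu^5}{m^3}=\frac{2.2\times10^6\ \text{eV}^5\,\xi}{f_a^2m^3}. \tag{C.2}
$$

This gives Eq. (5.2). It neglects the replacement of soft photons by double Compton scattering and bremsstrahlung, so it errs in favor of FIRAS.

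Off resonance, the rate of Ref. [3] is $2V^2\ell/(\lambda m^2)$, with $\ell=\ln(1+\lambda^2m^2)\lesssim40$ and $\lambda^{-1}=2.2\times10^{-17}\ \text{eV}\,(T/T_\mu)^3$. Inserted in Eq. (C.1), it adds

$$
|\mu|\simeq\frac{1.3\times10^{12}\ \text{eV}^4\,\xi\,\ell}{f_a^2m^2}. \tag{C.3}
$$

This is less than 10% of Eq. (C.2) for $m\le3\times10^{-9}$ eV. At larger masses, the sum of the two gives a limit weaker than the red giant one.

## References

1. K. Kaneta, H.-S. Lee and S. Yun, arXiv:1611.01466.
2. P. Arias, A. Arza, J. Jaeckel and D. Vargas-Arancibia, *Hidden Photon Dark Matter Interacting via Axion-like Particles*, arXiv:2007.12585.
3. A. Hook, G. Marques-Tavares and C. Ristow, *CMB Spectral Distortions from an Axion-Dark Photon-Photon Interaction*, arXiv:2306.13135.
4. P. Carenza, G. Lucente and E. Vitagliano, arXiv:2301.06560, using F. Capozzi and G. Raffelt, Phys. Rev. D 102, 083007 (2020). The value is as quoted in Ref. [3].
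5. D. J. Fixsen et al., Astrophys. J. 473, 576 (1996).
6. A. Hook, J. Huang and K. Zhou, *Ultralight Axial Dark Matter*, arXiv:2609.10671.
7. H. Jiao, D.-W. Jung and N. A. Nilsson, *Cosmological axion-photon interactions with a nonminimal dark gauge sector*, arXiv:2610.39473.
8. H. Hong, U. Min, M. Son and T. You, *A Cosmic Window on the Dark Axion Portal*, arXiv:2310.19544.
9. J. Jaeckel, J. Redondo and A. Ringwald, *Signatures of a hidden cosmic microwave background*, arXiv:0804.4157.
10. J. Chluba, B. Cyr and M. C. Johnson, *Revisiting Dark Photon Constraints from CMB Spectral Distortions*, arXiv:2409.12115.
11. A. Dobrynina, A. Kartavtsev and G. Raffelt, *Photon-photon dispersion of TeV gamma rays and its role for photon-ALP conversion*, arXiv:1412.4777.
12. S. Goldstein and J. C. Hill, arXiv:2603.13226.
13. M. Loverde, M. M. Saravanan and Z. J. Weiner, *Big Bang For Your Helium Buck*, arXiv:2609.13140.
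14. J. I. Latorre, P. Pascual and R. Tarrach, Nucl. Phys. B 437, 60 (1995); M. H. Thoma, Europhys. Lett. 52, 498 (2000).
15. F. Bianchini and G. Fabbian, arXiv:2206.02762.
16. J. Redondo and M. Postma, arXiv:0811.0326; J. Redondo and G. Raffelt, arXiv:1305.2920.
17. J. Chluba, arXiv:1506.06582.
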